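\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\bX}{\overline{X}}

\begin{document}

\title[The optimal weighted Poincar\'e inequality]
{The optimal constant in the weighted Poincar\'e inequality for recentered log-concave vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the optimal dimension-free constant in the weighted Poincar\'e inequality of Cordero-Erausquin and Gozlan is exactly $5$, whereas it is $4$ in dimension one. The constant $5$ is needed already for increments of log-concave martingales with unit conditional variances. In particular, the best constant in the Kannan--Lov\'asz--Simonovits inequality is at least $5$, and exponential distributions are not extremal for it. We also extend the weighted inequality to blocks of coordinates and obtain a sharp variance estimate.
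\end{abstract}

\maketitle

\section{Introduction}

Throughout, an \emph{$n$-dimensional log-concave random vector} is a vector $X=(X_1,\dots,X_n)$ with a density $e^{-V}$, where $V:\R^n\to\R\cup\{+\infty\}$ is convex. We write $\E_i$ for the conditional expectation given $X_1,\dots,X_i$, with $\E_0=\E$, and we set
\[
\bX_i=X_i-\E_{i-1}[X_i],\qquad \sigma_i^2=\E_{i-1}\big[\bX_i^2\big],\qquad i\in\{1,\dots,n\}.
\]
The recentered vector $\bX$ is the image of $X$ under a triangular, volume preserving bijection. It therefore has a density and generates the same filtration as $X$, so that $\sigma_i^2=\E[\bX_i^2\,|\,\bX_1,\dots,\bX_{i-1}]$. In general $\bX$ is not log-concave. The identity $\bX=X$ means that the $X_i$ are the increments of a martingale.

\smallskip
Cordero-Erausquin and Gozlan \cite[Theorem 1.1]{CEG} proved that
\begin{equation}\label{eq:CEG}
\Var\big(f(\bX)\big)\le a\sum_{i=1}^n\E\big[\sigma_i^2\,\partial_if(\bX)^2\big]
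\end{equation}
with a universal constant $a$. Their argument yields $a=(4\sqrt3+1)^2\approx 62.9$. Our main result identifies the best value of $a$.

\begin{thm}\label{thm:main}
For every $n$-dimensional log-concave random vector $X$ and every locally Lipschitz $f:\R^n\to\R$ with $\E[f(\bX)^2]<\infty$,
\begin{equation}\label{eq:main}
\Var\big(f(\bX)\big)\le 5\sum_{i=1}^n\E\big[\sigma_i^2\,\partial_if(\bX)^2\big].
\end{equation}
No constant smaller than $5$ is valid in all dimensions, even if one assumes $\bX=X$.
\end{thm}

\begin{rem}
For $n=1$ the best constant is $4$, and it is attained by the exponential law (Proposition \ref{prop:line}). By tensorisation it is still $4$ for independent coordinates. Thus dependence between the coordinates costs exactly one unit.
\end{rem}

The optimality comes from examples in which all the weights are equal to $1$. Denote by $C_P(X)$ the smallest $C$ such that $\Var(f(X))\le C\,\E[|\nabla f(X)|^2]$ for all locally Lipschitz $f$ with $\E[f(X)^2]<\infty$.

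\begin{thm}\label{thm:example}
The supremum of $C_P(X)$ over all $n\ge1$ and all $n$-dimensional log-concave random vectors $X$ such that
\begin{equation}\label{eq:normalized}
\E_{i-1}[X_i]=0\quad\text{and}\quad \E_{i-1}[X_i^2]=1,\qquad \forall i\in\{1,\dots,n\},
\end{equation}
is equal to $5$.
\end{thm}

Let us place these statements among earlier results. Weighted inequalities of the type \eqref{eq:CEG} were first obtained under symmetry assumptions, by Klartag \cite{Kla13} and by Barthe and Cordero-Erausquin \cite{BCE13}. The unweighted problem is the conjecture of Kannan, Lov\'asz and Simonovits \cite{KLS95}. Call $X$ \emph{isotropic} if it is centered with identity covariance, and put
\[
K_d=\sup\{C_P(X)\,;\ X\text{ isotropic and log-concave, of dimension at most }d\},\qquad K_\infty=\sup_dK_d.
\]
The conjecture states that $K_\infty<\infty$. After the unconditional case was settled by Mikulincer and Zadik \cite{MZ26}, it was proved in October 2026 by Bizeul, Klartag and Lehec \cite{BKL26}, by Song and Zhang \cite{SZ26}, and by Balasubramanian and Kasiviswanathan \cite[Theorem 1.1]{BK26}, who obtain $K_\infty\le25$. These theorems do not contain \eqref{eq:CEG}, since $\bX$ need not be log-concave and the weights are random. We know of no previous improvement of the constant in \eqref{eq:CEG}.

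Products of exponential laws are extremal in the thin-shell inequality of Chen and Klartag \cite{CK26} and in Letwin's inequality for quadratic forms \cite{Let26}. This suggests that $K_\infty=4$. However, vectors satisfying \eqref{eq:normalized} are isotropic, so Theorem \ref{thm:example} rules this out.

\begin{cor}\label{cor:KLS}
One has $K_\infty\ge5$.
\end{cor}

We are not aware of an earlier isotropic log-concave example with $C_P>4$.

\smallskip
Inequality \eqref{eq:main} is a special case of a finer statement, in which several coordinates may be revealed at each step. Split $\R^n=\R^{d_1}\times\dots\times\R^{d_p}$ and let $X=(X_1,\dots,X_p)$ now denote the decomposition into blocks. Define $\E_i$ and $\bX_i$ as before. Let $\Sigma_i=\E_{i-1}[\bX_i\otimes\bX_i]$ be the conditional covariance matrix of the $i$-th block, and let $\nabla_i$ be the gradient in that block.

\begin{thm}\label{thm:blocks}
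Let $X$ be an $n$-dimensional log-concave random vector, split into blocks of dimension at most $d$. For every smooth bounded $f:\R^n\to\R$ with bounded gradient,
\begin{multline}\label{eq:refined}
\Var\big(f(\bX)\big)^{1/2}\le
\Big(\sum_{i=1}^p\E\big|\Sigma_i^{1/2}\,\E_{i-1}[\nabla_if(\bX)]\big|^2\Big)^{1/2}\\
+\Big(K_d\sum_{i=1}^p\E\big|\Sigma_i^{1/2}\,(\E_i-\E_{i-1})[\nabla_if(\bX)]\big|^2\Big)^{1/2}.
\end{multline}
Consequently, for every locally Lipschitz $f$ with $\E[f(\bX)^2]<\infty$,
\begin{equation}\label{eq:blocks}
\Var\big(f(\bX)\big)\le(1+K_d)\sum_{i=1}^p\E\big[\Sigma_i\nabla_if(\bX)\cdot\nabla_if(\bX)\big].
\end{equation}
\end{thm}

Since $K_1=4$, the case $d=1$ is \eqref{eq:main}. With the bound of \cite{BK26}, inequality \eqref{eq:blocks} holds with the constant $26$ for every splitting. It thus interpolates between \eqref{eq:CEG} and the KLS inequality, which is the case $p=1$ and which is used here as an input. Theorems \ref{thm:main} and \ref{thm:example} do not depend on the solution of the KLS conjecture.

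\smallskip
The method also gives a sharp form of the variance estimate of \cite{CEG}.

\begin{cor}\label{cor:variance}
Every $n$-dimensional log-concave random vector $X$ satisfies
\[
\Var\big(|\bX|^2\big)\le8\sum_{i=1}^n\E[\sigma_i^4],
\]
with equality when the coordinates are independent exponential variables.
\end{cor}

When $\bX=X$ is isotropic, the bound $8n$ of \cite{CK26} is at least as good. The interest of Corollary \ref{cor:variance} is that it does not require $\bX$ to be log-concave.

\smallskip
The proof in \cite{CEG} linearizes a transport-entropy inequality obtained with the Knothe map. We keep the triangular structure, as well as the idea of treating the conditional means by martingale orthogonality, but we work directly with the infinitesimal Knothe map. This is a triangular vector field, to which we apply Bochner's formula, as in the $L^2$ method of \cite{Kla09,BCE13}. For a single block, the splitting of the gradient in \eqref{eq:refined} also appears in \cite{BK26}. The examples rest on the suspension construction of \cite{BKL26}, which serves there to prove upper bounds. To make them satisfy \eqref{eq:normalized} exactly, we combine it with a discrete form of Eldan's stochastic localization \cite{Eld13}, of the linear-tilt kind considered in \cite{CE22}. We freely use Pr\'ekopa's theorem \cite{Pre73}: marginals and convolutions of log-concave densities are log-concave.

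\smallskip
Section \ref{sec:line} contains the one-dimensional facts that we need. The triangular vector field is constructed in Section \ref{sec:fields} and used in Section \ref{sec:upper} to prove Theorem \ref{thm:blocks} and \eqref{eq:main}. Section \ref{sec:lower} is devoted to the examples, and Section \ref{sec:variance} to Corollary \ref{cor:variance}.

\section{Some observations about log-concave measures on the line}\label{sec:line}

Bobkov's isoperimetric estimate \cite{Bob99} gives $K_1\le12$. We need the exact value. It may be known to specialists, but we have no reference for it. The proof is a comparison with the logistic law, in the spirit of \cite{Bob96}.

\begin{prop}\label{prop:line}
A real log-concave random variable $Y$ with variance $\sigma^2>0$ satisfies $C_P(Y)\le4\sigma^2$. The constant is optimal, that is, $K_1=4$.
\end{prop}

\begin{proof}
Let $\rho$ be the density of $Y$, $\Phi$ its distribution function and $I=\rho\circ\Phi^{-1}$. The function $I$ is positive on $(0,1)$, and it is concave because $I'=(\log\rho)'\circ\Phi^{-1}$. We claim that
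\begin{equation}\label{eq:logistic}
\sigma I(s)\ge s(1-s),\qquad\forall s\in(0,1).
\end{equation}
By concavity, $I$ is the infimum of the affine functions $\ell(s)=\alpha(1-s)+\beta s$ with $\alpha,\beta>0$ and $\ell\ge I$. Fix such an $\ell$. Since $(\Phi^{-1})'=1/I$,
\[
\sigma^2=\frac12\int_0^1\!\!\int_0^1\Big(\int_s^t\frac1I\Big)^2ds\,dt
\ge\frac12\int_0^1\!\!\int_0^1\Big(\int_s^t\frac1\ell\Big)^2ds\,dt
=\frac{\Var(\log\ell(U))}{(\beta-\alpha)^2},
\]
where $U$ is uniform on $[0,1]$ and we assume for the moment that $\alpha\ne\beta$. The density of $\log\ell(U)$ is proportional to $e^y$ on an interval of length $2w$, where $w=\frac12|\log(\beta/\alpha)|$. Its variance is $1-w^2/\sinh^2w$. As $\sinh w=2\sinh(w/2)\cosh(w/2)\ge w\cosh(w/2)$, this variance is at least
\[
\tanh^2(w/2)=\Big(\frac{\sqrt\beta-\sqrt\alpha}{\sqrt\beta+\sqrt\alpha}\Big)^2.
\]
Hence $\sigma\ge(\sqrt\alpha+\sqrt\beta)^{-2}$. If $\alpha=\beta$, the same comparison gives $\sigma\ge1/(\sqrt{12}\,\alpha)$, and the last bound still holds. By Cauchy--Schwarz,
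\[
(\sqrt\alpha+\sqrt\beta)^2\le\frac\alpha s+\frac\beta{1-s}=\frac{\ell(s)}{s(1-s)}.
\]
So $\sigma\ell(s)\ge s(1-s)$, and \eqref{eq:logistic} follows.

It suffices to prove the Poincar\'e inequality for smooth compactly supported $f$ (see Step 3 in Section \ref{sec:upper}). Put $h=f\circ\Phi^{-1}$ and $G(s,t)=\min(s,t)-st$. This nonnegative kernel is both the covariance of $\mathbf 1_{U>s}$ and $\mathbf 1_{U>t}$, and the Dirichlet Green function of $(0,1)$. The function $\psi(s)=\sqrt{s(1-s)}$ vanishes at the endpoints and satisfies $-\psi''=1/(4\psi^3)$. Thus $\int_0^1G(s,t)\psi(t)^{-3}dt=4\psi(s)$. By the arithmetic-geometric mean inequality and symmetry,
\[
\Var(f(Y))=\iint G(s,t)h'(s)h'(t)\,ds\,dt\le\iint G(s,t)h'(s)^2\frac{\psi(s)^3}{\psi(t)^3}\,ds\,dt=4\int_0^1\psi^4h'^2.
\]
Since $h'=(f'\circ\Phi^{-1})/I$, the right-hand side is at most $4\sigma^2\E[f'(Y)^2]$ by \eqref{eq:logistic}. The optimality is contained in the next lemma.
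\end{proof}

The exponential law has many almost extremal functions. We may therefore impose a few linear conditions on them, and also make the law strongly log-concave.

\begin{lem}\label{lem:F}
Let $\ep>0$. There is a probability measure $\nu$ with mean $0$ and variance $1$, having a density $e^{-W}$ on a half-line with $W''$ a positive constant, and there is a function $F\in C_c^\infty(\R)$, such that
\[
\int F\,d\nu=\int yF\,d\nu=\int y^2F\,d\nu=0,\qquad\int F^2\,d\nu=1,\qquad\int F'^2\,d\nu\le\frac14+\ep.
\]
\end{lem}

\begin{proof}
By dilation, find $\theta\in C_c^\infty((0,\infty))$ with $\int\theta'^2<\ep\int\theta^2$. Choose $t_1,\dots,t_4\ge0$ so that the functions $F_j(y)=e^{y/2}\theta(y-t_j)$ have disjoint supports. Then
\[
\int_0^\infty F_j'^2e^{-y}dy=\int\Big(\frac\theta2+\theta'\Big)^2=\frac14\int\theta^2+\int\theta'^2<\Big(\frac14+\ep\Big)\int_0^\infty F_j^2e^{-y}dy.
\]
Let $\nu_\eta$ be the law on $(0,\infty)$ with density proportional to $e^{-y-\eta y^2/2}$. Its variance $s_\eta^2$ tends to $1$ as $\eta\to0$. Hence, for some $\eta>0$,
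\[
s_\eta^2\int F_j'^2\,d\nu_\eta\le\Big(\frac14+\ep\Big)\int F_j^2\,d\nu_\eta,\qquad j\in\{1,\dots,4\}.
\]
The supports being disjoint, the same inequality holds on the linear span of the $F_j$. This four-dimensional space contains a unit vector of $L^2(\nu_\eta)$ orthogonal to $1$, $y$ and $y^2$. An affine change of variable making $\nu_\eta$ isotropic completes the proof.
\end{proof}

\section{Triangular vector fields}\label{sec:fields}

We use the block notation $x=(x_1,\dots,x_p)$ with $x_i\in\R^{d_i}$, and we write $\dv_i$ and $D_i$ for the divergence and the differential in $x_i$. We have $\bX=R(X)$, where
\[
R_i(x)=x_i-m_i(x_1,\dots,x_{i-1})
\]
and $m_i$ is the conditional mean of $X_i$. Functions of $x$ are identified with the random variables obtained by evaluating them at $X$.

In this section the law $\mu$ of $X$ is \emph{regular}. By this we mean that its density is $e^{-V}\mathbf 1_\Omega$, where $V$ is smooth and convex on $\R^n$ and $\Omega=B_1\times\dots\times B_p$ is a product of closed balls of the same radius $r$, centered at the origin. Smoothness on $\Omega$ is understood up to the boundary. The density $\rho_i$ of $(X_1,\dots,X_i)$ is smooth, positive and log-concave on $B_1\times\dots\times B_i$. The maps $m_i$ and $\Sigma_i$ are smooth, and $\Sigma_i$ is positive definite.

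\begin{lem}\label{lem:field}
Let $g$ be smooth on $\Omega$ with $\E[g]=0$. There is a smooth vector field $u=(u_1,\dots,u_p)$ on $\Omega$ such that:
\begin{enumerate}
\item $u_i=\Sigma_i\nabla_i\phi_i$, where $\phi_i$ depends only on $x_1,\dots,x_i$;
\item $u_i\cdot x_i=0$ whenever $|x_i|=r$;
\item $-\dv\,u+\nabla V\cdot u=g$.
\end{enumerate}
In particular, for every smooth $h$ on $\Omega$,
\begin{equation}\label{eq:ibp}
\E[gh]=\E[u\cdot\nabla h].
\end{equation}
\end{lem}

\begin{proof}
Put $g_i=\E_i[g]$. We construct $u_1,u_2,\dots$ successively, so that (1) and (2) hold together with
\begin{equation}\label{eq:induction}
g_i\rho_i+\sum_{j\le i}\dv_j(\rho_iu_j)=0.
\end{equation}
For $i=0$ this just says that $\E[g]=0$. Assume it at rank $i-1$ and set
\[
H_i=g_i\rho_i+\sum_{j<i}\dv_j(\rho_iu_j).
\]
The $u_j$ with $j<i$ do not depend on $x_i$. Hence $\int_{B_i}H_i\,dx_i$ is the left-hand side of \eqref{eq:induction} at rank $i-1$, and it vanishes.

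If $d_i=1$, take $u_i=-\rho_i^{-1}\int_{-r}^{x_i}H_i$, the integral being in the $i$-th variable. This function vanishes at $x_i=\pm r$, and (1) is automatic. If $d_i\ge2$, solve for fixed $x_1,\dots,x_{i-1}$ the Neumann problem
\[
\dv_i(\rho_i\Sigma_i\nabla_i\phi_i)=-H_i\ \text{ in }B_i,\qquad\Sigma_i\nabla_i\phi_i\cdot x_i=0\ \text{ on }\partial B_i,\qquad\int_{B_i}\phi_i\,dx_i=0.
\]
It is uniformly elliptic with smooth data, and the compatibility condition holds. By Schauder theory \cite[Section 6.7]{GT} it has a unique smooth solution. The solution is smooth in the parameters too, since it is obtained by inverting a smooth family of isomorphisms between fixed H\"older spaces.

This gives \eqref{eq:induction} at rank $i$, and rank $p$ is (3). Finally, \eqref{eq:ibp} follows from (2), (3) and the divergence theorem.
\end{proof}

The next lemma is the infinitesimal counterpart of the entropy estimate used in \cite{CEG}.

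\begin{lem}\label{lem:bochner}
The field of Lemma \ref{lem:field} satisfies
\[
\sum_{i=1}^p\E\,\big\|\Sigma_i^{1/2}(\nabla_i^2\phi_i)\Sigma_i^{1/2}\big\|_{HS}^2=\sum_{i=1}^p\E\,\Tr\big((D_iu_i)^2\big)\le\E[g^2].
\]
\end{lem}

\begin{proof}
The equality holds because $D_iu_i=\Sigma_i\nabla_i^2\phi_i$. For a vector field $w$, write $\delta w=-\dv\,w+\nabla V\cdot w$. Differentiating $g=\delta u$ along $u$ gives
\[
u\cdot\nabla g=\delta w+\Tr\big((Du)^2\big)+\nabla^2V\,u\cdot u,\qquad\text{where }w=(u\cdot\nabla)u.
\]
By \eqref{eq:ibp}, the left-hand side has expectation $\E[g^2]$. The last term is nonnegative. Since $Du$ is block triangular, $\Tr((Du)^2)=\sum_i\Tr((D_iu_i)^2)$.

It remains to see that $\E[\delta w]\ge0$. On the face $\Gamma_i=\Omega\cap\{|x_i|=r\}$, the field $u$ is tangent and the function $u_i\cdot x_i$ vanishes. Differentiating this function along $u$, we get $w_i\cdot x_i=-|u_i|^2$ on $\Gamma_i$. Therefore
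\[
\E[\delta w]=-\sum_{i=1}^p\int_{\Gamma_i}\frac{w_i\cdot x_i}{r}\,e^{-V}=\sum_{i=1}^p\int_{\Gamma_i}\frac{|u_i|^2}{r}\,e^{-V}\ge0.\qedhere
\]
\end{proof}

\section{Weighted Poincar\'e inequalities}\label{sec:upper}

We now push the field $u$ forward by the recentering map. Set
\[
v_i=(u\cdot\nabla)R_i=u_i-\sum_{j<i}(D_jm_i)u_j.
\]
Then $v_i$ depends only on $x_1,\dots,x_i$, and $v_i-u_i$ depends only on $x_1,\dots,x_{i-1}$. The constant $1+K_d$ comes from the two estimates below.

\begin{lem}\label{lem:two}
Assume that $\mu$ is regular and that all blocks have dimension at most $d$. With $g$ and $u$ as in Lemma \ref{lem:field},
\[
\sum_{i=1}^p\E\big|\Sigma_i^{-1/2}\E_{i-1}[v_i]\big|^2\le\E[g^2]
\qquad\text{and}\qquad
\sum_{i=1}^p\E\big|\Sigma_i^{-1/2}(v_i-\E_{i-1}[v_i])\big|^2\le K_d\,\E[g^2].
\]
\end{lem}

\begin{proof}
Let $\theta$ be a smooth function of $x_1,\dots,x_{i-1}$. Apply \eqref{eq:ibp} to the components of $\theta R_i$:
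\[
\E[g\,\theta\,\bX_i]=\E[\theta\,v_i]+\E[(u\cdot\nabla\theta)\,\bX_i].
\]
As $u$ is triangular, $u\cdot\nabla\theta$ depends only on $x_1,\dots,x_{i-1}$, and the last term vanishes. Hence, with $g_i=\E_i[g]$,
\[
\E_{i-1}[v_i]=\E_{i-1}[g\,\bX_i]=\E_{i-1}\big[(g_i-g_{i-1})\bX_i\big].
\]
Conditionally on $X_1,\dots,X_{i-1}$, the components of $\Sigma_i^{-1/2}\bX_i$ are orthonormal. Bessel's inequality gives
\[
\big|\Sigma_i^{-1/2}\E_{i-1}[v_i]\big|^2\le\E_{i-1}\big[(g_i-g_{i-1})^2\big].
\]
The first estimate follows, since $\sum_i\E[(g_i-g_{i-1})^2]=\E[g^2]$.

For the second one, observe that $v_i-\E_{i-1}[v_i]=u_i-\E_{i-1}[u_i]$. The conditional law of $X_i$ is log-concave with covariance $\Sigma_i$. By the definition of $K_d$ and an affine change of variables, the conditional variance of a smooth function $h$ of $x_1,\dots,x_i$ is at most $K_d\,\E_{i-1}|\Sigma_i^{1/2}\nabla_ih|^2$. Apply this to each component of $\Sigma_i^{-1/2}u_i=\Sigma_i^{1/2}\nabla_i\phi_i$ and add up:
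\[
\E_{i-1}\big|\Sigma_i^{-1/2}(u_i-\E_{i-1}[u_i])\big|^2\le K_d\,\E_{i-1}\big\|\Sigma_i^{1/2}(\nabla_i^2\phi_i)\Sigma_i^{1/2}\big\|_{HS}^2.
\]
Lemma \ref{lem:bochner} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Let $f$ be smooth and bounded, with bounded gradient. Denote by $\mathcal A$ and $\mathcal B$ the two sums in \eqref{eq:refined}.

\smallskip
\emph{Step 1: regular laws.} Take $g=f\circ R-\E[f(\bX)]$. By \eqref{eq:ibp} and the chain rule,
\begin{align*}
\E[g^2]&=\sum_{i=1}^p\E\big[v_i\cdot\nabla_if(\bX)\big]\\
&=\sum_{i=1}^p\E\big[\E_{i-1}[v_i]\cdot\E_{i-1}[\nabla_if(\bX)]\big]
+\sum_{i=1}^p\E\big[(v_i-\E_{i-1}[v_i])\cdot(\E_i-\E_{i-1})[\nabla_if(\bX)]\big].
\end{align*}
Cauchy--Schwarz and Lemma \ref{lem:two} bound this by $\E[g^2]^{1/2}(\sqrt{\mathcal A}+\sqrt{K_d\mathcal B})$. This is \eqref{eq:refined}.

\smallskip
\emph{Step 2: general laws.} Let $\rho$ be the density of the law $\mu$ of $X$. Convolve $\rho$ with the centered Gaussian density of covariance $\mathrm{Id}/k$, restrict to the product $\Omega^k$ of balls of radius $k$, and normalize. This defines regular laws $\mu^k$ whose densities $\rho^k$ converge to $\rho$ in $L^1$. Each moment of $\mu^k$ is bounded in $k$. By Cauchy--Schwarz, $\int(1+|x|^2)|\rho^k-\rho|\to0$. Objects attached to $\mu^k$ carry a superscript $k$ and are extended by $0$ outside $\Omega^k$. Suppose that $h_k\to h$ $\mu$-almost everywhere. We use two facts.

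(a) If $|h_k|\le C(1+|x|^2)$, then $\E_i^k[h_k]\to\E_i[h]$ $\mu$-almost everywhere along a subsequence. Indeed, $h_k\rho^k\to h\rho$ and $\rho^k\to\rho$ in $L^1$, and these convergences persist after integrating out the last $p-i$ blocks. Extract an almost everywhere convergent subsequence and take the quotient.

(b) If $\sup_k\int h_k^2\,d\mu^k<\infty$, then $\int h_k\,d\mu^k\to\int h\,d\mu$. For uniformly bounded functions this is clear. Applied to the truncated squares, the bounded case shows that $h\in L^2(\mu)$. Truncation at height $M$ then changes all the integrals by $O(1/M)$, uniformly in $k$.

Apply (a) to $x_i$ and $x_i\otimes x_i$. Along a subsequence, $R^k\to R$ and $\Sigma_i^k\to\Sigma_i$ $\mu$-almost everywhere. Next apply (a) to the bounded functions $\nabla_if\circ R^k$. All the integrands in \eqref{eq:refined} then converge $\mu$-almost everywhere. By Jensen's inequality, every moment of $R^k$ and of $\Sigma_i^k$ under $\mu^k$ is bounded in $k$. So (b) allows us to pass to the limit in \eqref{eq:refined}.

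\smallskip
\emph{Step 3: proof of \eqref{eq:blocks}.} We have $(\sqrt{\mathcal A}+\sqrt{K_d\mathcal B})^2\le(1+K_d)(\mathcal A+\mathcal B)$. By orthogonality and Jensen's inequality,
\[
\mathcal A+\mathcal B=\sum_{i=1}^p\E\big|\Sigma_i^{1/2}\E_i[\nabla_if(\bX)]\big|^2\le\sum_{i=1}^p\E\big|\Sigma_i^{1/2}\nabla_if(\bX)\big|^2.
\]
This proves \eqref{eq:blocks} for the functions considered so far.

Recall that $\bX$ has a density and that $\E[\Tr\,\Sigma_i]<\infty$. Mollification and dominated convergence extend \eqref{eq:blocks} to compactly supported Lipschitz functions. For a bounded locally Lipschitz $f$, apply it to $f\chi(\cdot/t)$, where $\chi$ is a smooth cutoff with values in $[0,1]$ and equal to $1$ near $0$, and let $t\to\infty$. The term containing $\nabla\chi$ has weighted $L^2$ norm $O(1/t)$. Finally, replace a general $f$ by $\max(-M,\min(f,M))$, which does not increase the right-hand side, and let $M\to\infty$.
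\end{proof}

Together with Proposition \ref{prop:line}, this proves \eqref{eq:main} and the upper bound in Theorem \ref{thm:example}.

\section{Optimality of the constant}\label{sec:lower}

The following lemma is the suspension device of Bizeul, Klartag and Lehec \cite{BKL26}, in the form that we need.

\begin{lem}\label{lem:suspension}
Let $U$ have density $e^{-\Psi}$ on an open convex set $D$, where $\nabla^2\Psi\ge\eta\,\mathrm{Id}$ with $\eta>0$. Let $H:D\to\R$ be of class $C^2$ with $\|\nabla^2H\|_{op}\le C$. Let $U^1,\dots,U^N$ be independent copies of $U$, and let $\xi$ be independent of them with density $\frac1{2\delta}e^{-|s|/\delta}$. If $\sqrt N\ge C/(\eta\delta)$, then the vector
\[
\Big(\xi+\frac1{\sqrt N}\sum_{j=1}^NH(U^j),\ U^1,\dots,U^N\Big)
\]
has a log-concave density.
\end{lem}

\begin{proof}
Up to an additive constant, minus the logarithm of the density on $\R\times D^N$ is
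\[
\sum_{j}\Psi(u^j)+\frac1\delta\Big|t-\frac1{\sqrt N}\sum_jH(u^j)\Big|
=\max_{\pm}\Big\{\pm\frac t\delta+\sum_j\Big(\Psi\mp\frac H{\delta\sqrt N}\Big)(u^j)\Big\}.
\]
This is a maximum of two convex functions.
\end{proof}

\begin{rem}\label{rem:simple}
Corollary \ref{cor:KLS} can already be read off. Take $\nu$ and $F$ from Lemma \ref{lem:F}, independent variables $Y_1,\dots,Y_N$ of law $\nu$, and put
\[
S(y)=\frac1{\sqrt N}\sum_{j=1}^NF(y_j),\qquad T=\frac{\xi+S(Y)}{\sqrt{1+2\delta^2}}.
\]
The vector $(T,Y)$ is isotropic, and it is log-concave for large $N$. The function $t+4S(y)$ has variance $17+8(1+2\delta^2)^{-1/2}$, while its mean square gradient is at most $5+16\ep$. The resulting lower bound for $C_P$ tends to $25/5$ as $\delta,\ep\to0$.
\end{rem}

In this example, conditioning on $T$ slightly moves the means and the variances of the $Y_j$. To obtain \eqref{eq:normalized}, we replace $F$ by a statistic that carries no information on these two moments.

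\begin{lem}\label{lem:coupling}
Let $\nu$ and $F$ be as in Lemma \ref{lem:F}, and let $\ep\in(0,1)$. There exist an integer $L$, a number $a>0$, a unit vector $c\in\R^L$ and a smooth function $H:\R^L\times[-a,a]\to\R$ with bounded Hessian, with the following property. Let $Y$ have law $\nu^{\otimes L}$, let $Z$ be an independent standard Gaussian variable conditioned to lie in $[-a,a]$, and put $\zeta=H(Y,Z)$. Then $\E[\zeta]=0$, $\E[\zeta^2]=1$,
\begin{equation}\label{eq:blind}
\E[Y_k\,|\,\zeta,Y_1,\dots,Y_{k-1}]=0,\qquad\E[Y_k^2\,|\,\zeta,Y_1,\dots,Y_{k-1}]=1,\qquad\forall k\le L,
\end{equation}
and
\begin{equation}\label{eq:corr}
\E\Big[\zeta\sum_{k=1}^Lc_kF(Y_k)\Big]\ge1-\ep.
\end{equation}
\end{lem}

\begin{proof}
Fix $a,\Lambda>0$, to be chosen at the end, and let $M=\sup|F|$. Put $\lambda=\sqrt{\Lambda/L}$, where $L$ is so large that $2aM\lambda\le1/2$. Let $q_0$ be the density of $Z$. For $y\in\R^L$, define recursively on $[-a,a]$
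\[
q_k(s)=q_{k-1}(s)\big(1+\lambda F(y_k)(s-b_{k-1})\big),\qquad k\in\{1,\dots,L\},
\]
where $b_k$ denotes the mean of $q_k$. Each $q_k$ is a positive probability density depending only on $y_1,\dots,y_k$. We denote its variance by $\beta_k$. Note that $b_0=0$.

\smallskip
\emph{Definition of $H$.} Let $H_0(y,\cdot)$ be the increasing map transporting $q_0$ onto $q_L$, and put $\zeta_0=H_0(Y,Z)$. The density $q_L$ is a smooth positive function of $(F(y_1),\dots,F(y_L),s)$ on the compact set $[-M,M]^L\times[-a,a]$. By the implicit function theorem, $H_0$ is a smooth function of $(F(y_1),\dots,F(y_L),z)$ on the same set. Since $F\in C_c^\infty(\R)$, the Hessian of $H_0$ is bounded.

The pair $(Y,\zeta_0)$ has law $q_L(s)\,\nu^{\otimes L}(dy)\,ds$. Integrate out $y_L,\dots,y_{k+1}$ in this order, using $\int F\,d\nu=0$. We find that $q_k$ is the conditional density of $\zeta_0$ given $Y_1,\dots,Y_k$. In particular $\zeta_0$ has density $q_0$, and we set $H=H_0/\sqrt{\beta_0}$. We also find that the conditional law of $Y_k$ given $\zeta_0,Y_1,\dots,Y_{k-1}$ is
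\[
\big(1+\lambda F(y)(\zeta_0-b_{k-1})\big)\,\nu(dy).
\]
As $F$ is orthogonal to $y$ and $y^2$, this proves \eqref{eq:blind}.

\smallskip
\emph{The correlation.} The recursion gives $b_k=b_{k-1}+\lambda F(Y_k)\beta_{k-1}$. The variables $F(Y_k)$ are independent, centered and of variance one. Hence
\begin{equation}\label{eq:identities}
\E[\zeta_0F(Y_k)]=\lambda\,\E[\beta_{k-1}],\qquad
\beta_0=\E[\beta_L]+\E[b_L^2]=\E[\beta_L]+\lambda^2\sum_{k=1}^L\E[\beta_{k-1}^2].
\end{equation}
With $\theta=(1+2aM\lambda)^{-2}$, we have
\[
-(\log q_k)''(s)=1+\sum_{l\le k}\frac{\lambda^2F(Y_l)^2}{(1+\lambda F(Y_l)(s-b_{l-1}))^2}\ge1+\theta\lambda^2\sum_{l\le k}F(Y_l)^2.
\]
By the Brascamp--Lieb inequality \cite{BL76}, a density $q$ on an interval with $-(\log q)''\ge\kappa>0$ has variance at most $1/\kappa$. Thus
\[
\beta_k\le\Big(1+\theta\lambda^2\sum_{l\le k}F(Y_l)^2\Big)^{-1}\le1.
\]
Put $w_k=(1+k\lambda^2)^{-1}$. The function $t\mapsto(1+t)^{-1}$ is $1$-Lipschitz on $[0,\infty)$, and $\Var(F(Y_l)^2)\le M^2$. Therefore, for all $k\in\{0,\dots,L\}$,
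\[
\E[(\beta_k-w_k)_+]\le(1-\theta)\Lambda+\frac{M\Lambda}{\sqrt L}=:e_L,
\]
and $e_L\to0$ as $L\to\infty$ with $a$ and $\Lambda$ fixed.

Let $\gamma_k=\lambda w_{k-1}$. Then $|\gamma|^2\le\lambda^2+\int_0^\infty(1+t)^{-2}dt=1+\lambda^2$. Since $0\le\beta_k\le1$, we have $w_k\beta_k\ge\beta_k^2-(\beta_k-w_k)_+$. So \eqref{eq:identities} gives
\begin{align*}
\E\Big[\zeta_0\sum_{k=1}^L\gamma_kF(Y_k)\Big]&=\lambda^2\sum_{k=1}^Lw_{k-1}\E[\beta_{k-1}]\\
&\ge\beta_0-\E[\beta_L]-\Lambda e_L\ \ge\ \beta_0-\frac1{1+\Lambda}-(1+\Lambda)e_L.
\end{align*}
Now $\beta_0\le1$, and $\beta_0\to1$ as $a\to\infty$. Choose first $a$ and $\Lambda$ large, and then $L$ large. Then \eqref{eq:corr} holds with $c=\gamma/|\gamma|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:example} and \ref{thm:main}]
Only the lower bounds remain. Fix $\ep,\delta\in(0,1)$ and take the objects given by Lemmas \ref{lem:F} and \ref{lem:coupling}. The vector $U=(Y,Z)$ and the function $H$ satisfy the assumptions of Lemma \ref{lem:suspension}. Let $N$, $\xi$ and the copies $U^j=(Y^j,Z^j)$ be as in that lemma, and let $\zeta^j=H(U^j)$. Define
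\[
T=\frac1{\sqrt{1+2\delta^2}}\Big(\xi+\frac1{\sqrt N}\sum_{j=1}^N\zeta^j\Big),\qquad
X=(T,\,Y^1_1,\dots,Y^1_L,\,\dots,\,Y^N_1,\dots,Y^N_L).
\]
Up to a rescaling of its first coordinate, $X$ is a marginal of the vector of Lemma \ref{lem:suspension}. It is therefore log-concave, of dimension $1+NL$.

Let us check \eqref{eq:normalized}. The first coordinate $T$ has mean $0$ and variance $1$. The coordinates preceding $Y_k^j$ are measurable with respect to the $\sigma$-field generated by
\[
\xi,\qquad(U^l)_{l\ne j},\qquad\zeta^j,\qquad Y_1^j,\dots,Y_{k-1}^j.
\]
By independence and \eqref{eq:blind}, the first two conditional moments of $Y_k^j$ given this $\sigma$-field are $0$ and $1$. The tower property yields \eqref{eq:normalized}.

Finally, consider the Lipschitz function
\[
f(t,y)=t+4S(y),\qquad S(y)=\frac1{\sqrt N}\sum_{j=1}^N\sum_{k=1}^Lc_kF(y_k^j).
\]
Evaluated at $X$, the function $S$ is centered with variance $1$. By \eqref{eq:corr}, its covariance with $T$ is at least $(1-\ep)/\sqrt{1+2\delta^2}$. Consequently
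\[
\Var(f(X))\ge17+\frac{8(1-\ep)}{\sqrt{1+2\delta^2}},\qquad
\E\big[|\nabla f(X)|^2\big]=1+16\int F'^2\,d\nu\le5+16\ep.
\]
Letting $\ep$ and $\delta$ tend to $0$ proves Theorem \ref{thm:example}. For these vectors $\bX=X$ and $\sigma_i=1$ for all $i$, so the constant in \eqref{eq:main} is optimal as well.
\end{proof}

\begin{rem}
For $d=1$, the two square roots in \eqref{eq:refined} have coefficients $1$ and $2$. Neither can be lowered, for Step 3 would then give \eqref{eq:main} with a constant smaller than $1^2+2^2$. We do not know whether $1+K_d$ is optimal in \eqref{eq:blocks} for $d\ge2$, nor where $K_\infty$ lies in $[5,25]$.
\end{rem}

\section{Variance estimates}\label{sec:variance}

\begin{proof}[Proof of Corollary \ref{cor:variance}]
We start with the one-dimensional case of an argument of Chen and Klartag \cite{CK26}. Let $\nu$ have density $e^{-W}$ on $[-r,r]$, with $W$ smooth and convex, mean $m$ and variance $\sigma^2$. Its Stein kernel
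\[
\tau(y)=e^{W(y)}\int_y^r(t-m)e^{-W(t)}dt
\]
is nonnegative and vanishes at $\pm r$. It satisfies $\int(y-m)h\,d\nu=\int\tau h'\,d\nu$ for smooth $h$, and in particular $\int\tau\,d\nu=\sigma^2$. We also have the classical bound $\Var_\nu(h)\le\int\tau h'^2\,d\nu$. To see it, write $\Var_\nu(h)=\iint G(\Phi(x),\Phi(y))h'(x)h'(y)\,dx\,dy$ with the notation of Section \ref{sec:line}, apply Cauchy--Schwarz, and use $\int G(\Phi(x),\Phi(y))\,dy=\tau(x)e^{-W(x)}$.

From $\tau'=W'\tau-(y-m)$ we get $\tau''-W'\tau'=W''\tau-1\ge-1$. Multiply by $\tau^2$ and integrate by parts:
\[
\int\tau^2\,d\nu\ge2\int\tau\tau'^2\,d\nu\ge2\Var_\nu(\tau)=2\int\tau^2\,d\nu-2\sigma^4.
\]
Thus $\int\tau^2\,d\nu\le2\sigma^4$.

Now let the law of $X$ be regular, with blocks of dimension one. Let $\tau_i$ be the Stein kernel of the conditional law of $X_i$ given $X_1,\dots,X_{i-1}$. Take $g=|R|^2-\E[|\bX|^2]$ in Lemma \ref{lem:field}. Since $v_i-u_i$ depends only on $x_1,\dots,x_{i-1}$, formula \eqref{eq:ibp} gives
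\[
\E[g^2]=2\sum_{i=1}^n\E[\bX_iv_i]=2\sum_{i=1}^n\E[\bX_iu_i]=2\sum_{i=1}^n\E[\tau_i\,\partial_iu_i].
\]
By Cauchy--Schwarz, the bound $\E_{i-1}[\tau_i^2]\le2\sigma_i^4$ and Lemma \ref{lem:bochner},
\[
\E[g^2]\le2\Big(2\sum_{i=1}^n\E[\sigma_i^4]\Big)^{1/2}\E[g^2]^{1/2}.
\]
This is the required inequality. It extends to all log-concave vectors by Step 2 of Section \ref{sec:upper}, where fact (b) is applied to $|R^k|^2$, $|R^k|^4$ and $(\sigma_i^k)^4$. The equality case follows from $\Var((\mathcal E-1)^2)=8$ for a standard exponential variable $\mathcal E$.
\end{proof}

\end{document}
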